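\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Lo}{\mathscr{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sumq}{\sum_{q\le K}\ \sideset{}{^*}\sum_{\psi\bmod q}}

\begin{document}

\title[Discrete mean values]{A discrete mean value of the Riemann zeta function in short intervals and with long Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benli, Elma and Ng evaluated $\sum_{0<\gamma\le T}\zeta(\rho+\alpha)X(\rho)Y(1-\rho)$ for Dirichlet polynomials $X,Y$ of length at most $T^{1/2-\e}$. Using the Riemann Hypothesis for Dirichlet $L$-functions, we extend their formula in two directions. First, it holds in almost all intervals $t<\gamma\le t+U$ when $X$ and $Y$ have lengths up to $U^{1/2}T^{-\e}$ and $(TU)^{1/2}T^{-\e}$. For fixed $X,Y$ the interval may be as short as a power of $\log T$, and the error has the optimal size $U^{1/2}$ up to logarithms. Second, for almost all shifts $\alpha=i\nu$ with $\nu\asymp\Delta$, where $T^\e\le\Delta\le T$, the formula holds for lengths up to $(T\Delta)^{1/2}T^{-\e}$ and $T^{1-\e}$. At $\Delta=T$ both lengths reach the optimal exponent $1$.
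\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sums
\[
S(\alpha,t):=\sum_{0<\gamma\le t}\zeta(\rho+\alpha)X(\rho)Y(1-\rho),\qquad
S_m(t):=\sum_{0<\gamma\le t}\zeta^{(m)}(\rho)X(\rho)Y(1-\rho)
\]
over the nontrivial zeros $\rho=\beta+i\gamma$ of $\zeta(s)$, counted with multiplicity. Such sums are used to detect simple zeros and to bound moments of $\zeta^{(m)}(\rho)$ from below. Here
\[
X(s)=\sum_{k\le K}\frac{x(k)}{k^s},\qquad Y(s)=\sum_{h\le H}\frac{y(h)}{h^s},\qquad 1\le H,K\le T,
\]
and $T$ is large. Unless we say otherwise, the coefficients satisfy
\begin{equation}\label{coeff}
|x(n)|,\ |y(n)|\le\tau(n)^A
\end{equation}
for a fixed $A\ge0$, where $\tau$ is the divisor function. Additional powers of $\log T$ can be removed by scaling.

The main term found by Benli, Elma and Ng \cite{BEN} can be written as
\begin{equation}\label{main}
\M(\alpha,t):=\frac{t}{2\pi}\left(C_1\log\frac{t}{2\pi e}-C_2+C_3+\frac{C_4}{1-\alpha}\Big(\frac t{2\pi}\Big)^{-\alpha}\right).
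\end{equation}
With $s_{-\alpha}(n)=n^{-\alpha}$ and $\Phi(s,k)=\prod_{p\mid k}(1-p^{-s})$, the coefficients are
\begin{align*}
C_1&=\sum_n\frac{(s_{-\alpha}*x)(n)y(n)}{n},\qquad
C_2=\sum_n\frac{(\Lambda*s_{-\alpha}*x)(n)y(n)}{n},\\
C_3&=\sum_g\sum_{(h,k)=1}\frac{y(gh)x(gk)}{gh^{1+\alpha}k}\left(\mathbf 1_{k=1}\frac{\zeta'}{\zeta}(1+\alpha)-\frac{\Lambda(k)}{\Phi(1+\alpha,k)}\right),\\
C_4&=-\zeta(1-\alpha)\sum_g\sum_{(h,k)=1}\frac{y(gh)x(gk)}{gh}\,\frac{k^{\alpha}\Phi(\alpha,k)}{\varphi(k)}.
\end{align*}
The singularity of $\M$ at $\alpha=0$ is removable. Put $\E(\alpha,t):=S(\alpha,t)-\M(\alpha,t)$ for $t>0$, and $\E(\alpha,t):=0$ for $t\le0$.

Theorem 1.1 of \cite{BEN} treats submultiplicative coefficients, lengths $H=K=N\ll T^\vartheta$ with $\vartheta<\frac12$, and shifts
\begin{equation}\label{alpha}
|\alpha|\le\frac1{15\log T}.
\end{equation}
It gives $\E(\alpha,T)\ll T(\log T)^{-C}$ for every $C$. Under the Riemann Hypothesis for Dirichlet $L$-functions (GRH) it gives $\E(\alpha,T)\ll T^{1/2+\e}N^2$.

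A proof of GRH, formalized in Lean, was released in November 2026 by Alp\"oge, with Claude; see Banks \cite[Theorem 1.1]{Ba}. Granting that theorem, all our results are unconditional. We keep the hypothesis in the statements to show what is used.

Our first result localizes the formula to intervals of any length.

\begin{theorem}\label{thmA}
Assume GRH, \eqref{coeff} and \eqref{alpha}. For $1\le U\le2T$ put
\[
\mathcal V:=\frac1T\int_{-T}^{T}\sup_{0\le u\le U}\big|\E(\alpha,t+u)-\E(\alpha,t)\big|^2\,dt.
\]
Then, for every $\e>0$ and for some $B=B(A)$,
\[
\text{\rm(i)}\quad \mathcal V\ll T^\e U\Big(K^2+\frac{H(H+U)}{T}\Big),\qquad\quad
\text{\rm(ii)}\quad \mathcal V\ll(\log T)^BU\Big(K^2+\frac{H^2U}{T}\Big).
\]
\end{theorem}

No submultiplicativity is needed. The endpoint $U=2T$ contains the theorem of \cite{BEN} for coefficients satisfying \eqref{coeff}: the supremum is then at least $|\E(\alpha,T)|$ for $-T\le t\le0$, so that
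\begin{equation}\label{pointwise}
\E(\alpha,T)\ll T^{1/2+\e}(K+H^{1/2}).
\end{equation}
The purpose of Theorem \ref{thmA} is to treat small $U$. Differencing a bound such as \eqref{pointwise} gives nothing for $U\le T^{1/2}$, even when $X=Y=1$.

Our second result passes the length $K=T^{1/2}$, at which \eqref{pointwise} becomes trivial.

\begin{theorem}\label{thmB}
Assume the Riemann Hypothesis. Let $1\le H,K,\Delta\le T$ and let $y$ satisfy \eqref{coeff}. Then
\[
\frac1\Delta\int_\Delta^{2\Delta}\sup_x|\E(i\nu,T)|^2\,d\nu\ll T^\e\left(\frac{T^2}{\Delta}+\frac{KT^{3/2}}{\Delta^{1/2}}+TH\right),
\]
where the supremum is over all complex sequences with $\sum_{k\le K}|x(k)|^2/k\le1$.
\end{theorem}

Fix $\delta>0$ and suppose that
\[
T^\delta\le\Delta\le T,\qquad K\le(T\Delta)^{1/2}T^{-\delta},\qquad H\le T^{1-\delta}.
\]
Then $\E(i\nu,T)\ll T^{1-\delta/4}$ for all $\nu\in[\Delta,2\Delta]$ outside a set of measure $O(\Delta T^{-\delta/4})$, simultaneously for all $x$ satisfying \eqref{coeff}. Thus any power range of shifts allows some $\vartheta>\frac12$, and $\Delta=T$ allows every $\vartheta<1$. The formula fails for $\vartheta>1$; see the end of Section \ref{secB}.

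\begin{remark}
One expects the formula to hold for all $H,K\le T^{1-\delta}$ and for \emph{every} $\alpha$ satisfying \eqref{alpha}. We do not prove this. Theorem \ref{thmB} says nothing about a prescribed shift, and it does not detect the term $C_4$. For $S_m$ the restriction $K<T^{1/2}$ remains.
\end{remark}

Let $\M_m(t)$ and $\E_m(t)=S_m(t)-\M_m(t)$ be the $m$th derivatives of $\M$ and $\E$ at $\alpha=0$. The former is made explicit in \cite[Corollary 1.2]{BEN}.

\begin{corollary}\label{cor1}
Assume GRH and \eqref{coeff}, and fix $m\ge1$. Theorem \ref{thmA} and \eqref{pointwise} hold for $\E_m$, with $B=B(A,m)$. In particular, if $U\le T$, $K\le U^{1/2}T^{-\delta}$ and $H\le(TU)^{1/2}T^{-\delta}$, then
\[
\sum_{t<\gamma\le t+U}\zeta^{(m)}(\rho)X(\rho)Y(1-\rho)=\M_m(t+U)-\M_m(t)+O(UT^{-\delta/4})
\]
for all $t\in(0,T]$ outside a set of measure $O(T^{1-\delta/4})$.
\end{corollary}

The next corollary is a local form of Shanks' conjecture that $\zeta'(\rho)$ is positive on average. It also shows that the dependence on $U$ is optimal.

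\begin{corollary}\label{cor2}
Assume GRH and let $X=Y=1$. For each $m\ge1$ there is $B$ such that, if $(\log T)^B\le U\le T$, then
\[
\sum_{t<\gamma\le t+U}\zeta^{(m)}(\rho)\sim\frac{(-1)^{m+1}}{2\pi(m+1)}\,U(\log T)^{m+1}
\]
for all $t\in(0,T]$ outside a set of measure $o(T)$. Moreover, for $1\le U\le T^{1/20}$,
\[
U(\log T)^4\ll\frac1T\int_0^T|\E_1(t+U)-\E_1(t)|^2\,dt\ll U(\log T)^B.
\]
\end{corollary}

\subsection{Sketch of the proofs}
By Plancherel's theorem, Theorem \ref{thmA} reduces to a mean square estimate for the Laplace transform of $d\E$ at frequencies of size $1/U$. We write this transform as the sum of two vertical integrals. The right one has peaks at the points $\log(n/h)$, and their spacing gives the term $UH^2/T$. The left one is, up to a small error, an exponential series, so no stationary phase argument is needed. Its Mellin transform has two poles, which give $C_3$ and $C_4$. The hybrid large sieve controls the rest.

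For Theorem \ref{thmB} we split $\zeta(\rho+i\nu)$ by an approximate functional equation whose first sum has length $(T\Delta)^{1/2}$. In that sum we merge the summation variable with the variable of $X$. In the dual sum, the average of $\chi(\rho+i\nu)$ over $\nu$ separates the zeros into nearly orthogonal blocks of length $T/\Delta$, and we apply the large sieve to each block.

\subsection{Earlier work}
The contour integral and the expansion in Dirichlet characters go back to Conrey, Ghosh and Gonek \cite{CGG}. They were developed by Ng \cite{Ng}, Bui and Heath-Brown \cite{BHB}, Heap, Li and Zhao \cite{HLZ}, and in \cite{BEN}. For $X=Y=1$, see Fujii \cite{Fu} and Hughes and Pearce-Crump \cite{HPC}.

The observation that $Y$ may be longer than $T^{1/2}$ appears in Xu \cite{Xu}. There $X$ is a mollifier shorter than $T^{1/2}$, and $Y$ has length up to $T^{1-\e}$ and is supported on products of boundedly many primes. Hardy \cite{Ha} evaluates a sum of our type, with a small shift and a resonator of length $T^{1/5-\e}$, by an unbalanced approximate functional equation and the Landau--Gonek formula \cite{Go}; see also \cite{DHP}. Our proof of Theorem \ref{thmB} begins in the same way.

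Theorem \ref{thmA} is modelled on Selberg's theorem on primes in almost all short intervals \cite{Se}. The transform we use is a weighted form of Cram\'er's function \cite{Cr}. The treatment of the exponential series follows Linnik's method, for which see \cite{LP}.

\section{Conventions, Notation, and Preliminary Estimates}

We write $\Lo=\log T$, $e(\theta)=e^{2\pi i\theta}$, and
\[
\kappa=1+\frac1\Lo,\qquad \sigma_0=\frac12+\frac1{5\Lo}.
\]
The constants $\e>0$ and $B=B(A)$ may change from line to line, and implied constants may depend on $A,\e,\delta,m$. To prove both parts of Theorem \ref{thmA} at once, we let
\[
(P,Q)\quad\text{denote either}\quad(T^\e,H)\quad\text{or}\quad(\Lo^B,H^2).
\]

\subsection{The zeta function and Dirichlet $L$-functions}
We have $\zeta(s)=\chi(s)\zeta(1-s)$, where
\begin{equation}\label{chi}
\chi(1-w)=\Gamma(w)(2\pi)^{-w}\big(e^{i\pi w/2}+e^{-i\pi w/2}\big),\qquad
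-\frac{\chi'}{\chi}(\sigma+it)=\log\frac t{2\pi}+O\Big(\frac1t\Big),
\end{equation}
the latter for bounded $\sigma$ and $t\ge1$. For $t\ge2$, the interval $[t,t+1]$ contains $O(\log t)$ ordinates. It also contains a height $T'$ with $\zeta'/\zeta(\sigma+iT')\ll\log^2T'$ for $-1\le\sigma\le2$.

Let $G$ be holomorphic on the rectangle $1-\kappa\le\sigma\le\kappa$, $1\le t\le T'$, and integrate $G\zeta'/\zeta$ around its boundary. On the left side use $\frac{\zeta'}{\zeta}(s)=\frac{\chi'}{\chi}(s)-\frac{\zeta'}{\zeta}(1-s)$, and move the term with $\chi'/\chi$ to the right side. This gives
\begin{equation}\label{contour}
\begin{split}
\sum_{0<\gamma\le T'}G(\rho)={}&\frac1{2\pi i}\int_{\kappa+i}^{\kappa+iT'}\Big(\frac{\zeta'}{\zeta}-\frac{\chi'}{\chi}\Big)(s)G(s)\,ds
+\frac1{2\pi i}\int_{1-\kappa+i}^{1-\kappa+iT'}\frac{\zeta'}{\zeta}(1-s)G(s)\,ds\\
&+O\Big(\max_{\Im s=1}|G(s)|+\log^2T'\max_{\Im s=T'}|G(s)|\Big).
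\end{split}
\end{equation}

For a character $\psi$ of modulus at most $T$ and $|s-1|\ge\frac14$, GRH gives the standard bounds
\begin{equation}\label{grh}
L(s,\psi)\ll(T+|t|)^\e\quad(\sigma\ge\tfrac12),\qquad
\frac{L'}{L}(s,\psi)\ll\Lo\log(T+|t|)\quad\big(\sigma\ge\tfrac12+\tfrac1{10\Lo}\big).
\end{equation}

\subsection{Mean values}
Let $2\le V\le2T^2$ and $|\sigma-\frac12|\le1/(5\Lo)$. A star indicates primitive characters. We use the hybrid large sieve \cite{Ga} and the fourth moment \cite[Theorem 10.1]{Mo}:
\begin{align}
\sumq\int_{-V}^V\Big|\sum_na_n\psi(n)n^{-iv}\Big|^2dv&\ll\sum_n(K^2V+n)|a_n|^2,\label{hybrid}\\
\sumq\int_{-V}^V|L(\sigma+iv,\psi)|^4\,dv&\ll K^2V\Lo^4.\label{fourth}
\end{align}
For an interval $I$ and $\eta$-separated real numbers $\lambda$, Montgomery and Vaughan \cite{MV} give
\begin{equation}\label{mv}
\int_I\Big|\sum_\lambda a_\lambda e^{i\lambda t}\Big|^2dt\ll\Big(|I|+\frac1\eta\Big)\sum_\lambda|a_\lambda|^2,\qquad
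\int_I\Big|\sum_na_nn^{-it}\Big|^2dt\ll\sum_n(|I|+n)|a_n|^2.
\end{equation}
For $f(t)=1$ or $\log(t/2\pi)$, the bilinear version \cite[Lemma 3.2]{BEN} is
\begin{equation}\label{bilinear}
\int_1^Tf(t)\sum_n\frac{a_n}{n^{it}}\sum_n b_nn^{it}\,dt=\sum_na_nb_n\int_1^Tf
+O\Big(\Lo\Big(\sum_nn|a_n|^2\sum_nn|b_n|^2\Big)^{1/2}\Big).
\end{equation}
Finally, for a finite complex measure $\mu$ and any real $\xi_0$, Gallagher's lemma \cite{Ga} gives
\begin{equation}\label{gallagher}
\int_{\xi_0}^{\xi_0+1}\Big|\int e^{it\xi}\,d\mu(t)\Big|^2d\xi\ll\int_{\mathbb R}|\mu|([t,t+1])^2\,dt.
\end{equation}

\section{Lemmas}

In Lemmas \ref{variation}--\ref{Dmean} we assume GRH and $|\alpha|=1/(10\Lo)$. Then $C_j\ll\Lo^B$ for each $j$. We put $F(s)=\zeta(s+\alpha)X(s)Y(1-s)$.

\begin{lemma}\label{variation}
Let $v(t)$ be the total variation of the measure $d\E(\alpha,\cdot)$ on $[t,t+2]$. Then
\[
\int_{\mathbb R}v(t)^2e^{-2t/T}\,dt\ll\Lo^B(K^2T+H^2).
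\]
\end{lemma}

\begin{proof}
The main term $\M$ contributes $O(\Lo^BT)$. By Cauchy's inequality the zeros contribute $\ll\sum_{\gamma>0}|F(\rho)|^2e^{-2\gamma/T}\log\gamma$, and those with $\gamma>T^2$ are negligible.

Let $T\le T_1\le T^2$. We bound $|\zeta(\rho+\alpha)|^4$ and $|Y(1-\rho)|^4$ by their means over discs of radius $1/(10\Lo)$. By \eqref{fourth} with $q=1$ and \eqref{mv},
\[
\sum_{0<\gamma\le T_1}|\zeta(\rho+\alpha)|^4\ll\Lo^BT_1,\qquad
\sum_{0<\gamma\le T_1}|Y(1-\rho)|^4\ll\Lo^B(T_1+H^2).
\]
Since $|X(\rho)|^2\ll\Lo^BK$, we get
\[
\sum_{0<\gamma\le T_1}|F(\rho)|^2\ll\Lo^BK\big(T_1+HT_1^{1/2}\big)\ll\Lo^B(K^2T_1+H^2).
\]
Now sum over dyadic $T_1$.
\end{proof}

Put $c(n)=\sum_{\ell\mid n}\Lambda(\ell)\ell^{-\alpha}$ and, for $\Re w>1+|\alpha|$,
\begin{equation}\label{D}
D(w):=\sum_{h,k}\frac{x(k)y(h)}{k}\Big(\frac kh\Big)^{\alpha}\sum_{n\ge1}c(n)\,e\Big(\frac{nh}k\Big)\Big(\frac{nh}{k}\Big)^{-w}.
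\end{equation}

\begin{lemma}\label{Dpoles}
The function $D$ continues to $\Re w\ge\sigma_0$ with polynomial growth in vertical strips. It is holomorphic there except for at most simple poles at $w=1$ and $w=1-\alpha$, with residues $-C_3$ and $-C_4$ respectively.
\end{lemma}

\begin{proof}
Replace $h,k$ by $gh,gk$ with $(h,k)=1$. Let $\Psi(s;k,a)=\sum_{\ell\equiv a\,(k)}\Lambda(\ell)\ell^{-s}$ and $Z(w,\theta)=\sum_{n\ge1}e(n\theta)n^{-w}$. Then
\[
D(w)=\sum_g\sum_{(h,k)=1}\frac{y(gh)x(gk)}{gk}\Big(\frac kh\Big)^{w+\alpha}\sum_{a\bmod k}\Psi(w+\alpha;k,a)\,Z\Big(w,\frac{ah}k\Big).
\]
If $(a,k)>1$, then $\Psi(s;k,a)$ is holomorphic for $\Re s>0$. If $(a,k)=1$, then by GRH its only pole in $\Re s>\frac12$ is at $s=1$, with residue $1/\varphi(k)$. The function $Z(w,ah/k)$ is entire unless $k\mid a$, when it equals $\zeta(w)$. All these functions have polynomial growth in the region considered.

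We have $\Psi(s;1,0)=-\zeta'/\zeta(s)$, and $\Psi(s;k,0)=\Lambda(k)k^{-s}/\Phi(s,k)$ for $k>1$. So the residue at $w=1$ is
\begin{equation}\label{C3}
\sum_g\sum_{(h,k)=1}\frac{y(gh)x(gk)}{gh}\Big(\frac kh\Big)^{\alpha}\Psi(1+\alpha;k,0)=-C_3.
\end{equation}
The evaluation of the Ramanujan sum gives $\sum_{(a,k)=1}Z(w,ah/k)=\zeta(w)k^{1-w}\Phi(1-w,k)$. Hence the residue at $w=1-\alpha$ is $-C_4$.
\end{proof}

\begin{lemma}\label{Dmean}
We have $D(\sigma_0+iv)\ll T^2(1+|v|)$ for all real $v$. For $2\le V\le T^2$,
\[
\int_{-V}^V|D(\sigma_0+iv)|^2\,dv\ll P(K^2V+Q).
\]
\end{lemma}

\begin{proof}
Let $a=(s_{-\alpha}y)*c$, and let $\mathfrak g(\psi)$ be the Gauss sum. We have
\[
\frac1{\varphi(k)}\sum_{\psi\bmod k}\mathfrak g(\bar\psi)\psi(n)=e(n/k)\mathbf 1_{(n,k)=1}.
\]
Extracting $d=(nh,k)$ in \eqref{D}, we obtain
\[
D(w)=\sum_{dk\le K}x(dk)(dk)^{\alpha-1}\frac{k^w}{\varphi(k)}\sum_{\psi\bmod k}\mathfrak g(\bar\psi)\sum_{n\ge1}\frac{a(dn)\psi(n)}{n^w}.
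\]
In the convolution defining $a(dn)$, let $d_1$ be the greatest common divisor of $d$ and the argument of $y$. The inner sum becomes
\[
\sum_{d_1d_2=d}Y_{d_1,d_2}(w,\psi)\sum_{n\ge1}\frac{c(d_2n)\psi(n)}{n^w},\qquad
Y_{d_1,d_2}(w,\psi):=\sum_{(h,d_2)=1}\frac{y(d_1h)\psi(h)}{(d_1h)^{\alpha}h^w}.
\]
The condition $\ell\mid d_2n$ means that $\ell'=\ell/(\ell,d_2)$ divides $n$. Hence
\[
\sum_{n\ge1}\frac{c(d_2n)\psi(n)}{n^w}=L(w,\psi)\sum_\ell\frac{\Lambda(\ell)\psi(\ell')}{\ell^\alpha\ell'^{\,w}}
=L(w,\psi)\Big(-\frac{L'}{L}(w+\alpha,\psi)+O(\Lo)\Big).
\]
The $O$-term comes from the powers of primes dividing $d_2$. It is holomorphic, and satisfies the stated bound, for $\Re w\ge\frac12$.

Suppose $k=qr$ and $\psi$ is induced by the primitive character $\psi^*$ modulo $q$. On $\Re w=\sigma_0$ we then have
\[
|\mathfrak g(\bar\psi)|\le q^{1/2},\qquad |L(w,\psi)|\le\tau(r)|L(w,\psi^*)|,\qquad Y_{d_1,d_2}(w,\psi)=Y_{d_1,d_2r}(w,\psi^*).
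\]
So for $w=\sigma_0+iv$, by \eqref{grh},
\[
D(w)\ll\log^B(T+|v|)\sum_{d_1,d_2,r\le K}\frac{(\tau(d_1)\tau(d_2)\tau(r))^{B}}{d_1d_2r^{3/2}}
\sumq\frac{\tau(q)^A}{q}\big|Y_{d_1,d_2r}(w,\psi)L(w,\psi)\big|.
\]
This gives the first assertion. By Cauchy's inequality, the sum over $q$ and $\psi$ is
\[
\ll\Lo^B\Big(\sumq|Y_{d_1,d_2r}(w,\psi)L(w,\psi)|^2\Big)^{1/2}.
\]
By Minkowski's inequality it remains to show that
\[
\sumq\int_{-V}^V|Y_{d_1,d_2r}(w,\psi)L(w,\psi)|^2\,dv\ll\tau(d_1)^BP(K^2V+Q).
\]
For $(P,Q)=(T^\e,H)$, bound $L$ by \eqref{grh} and apply \eqref{hybrid}. For $(P,Q)=(\Lo^B,H^2)$, use $|YL|^2\le|Y^2|^2+|L|^4$ with \eqref{hybrid} and \eqref{fourth}.
\end{proof}

The last two lemmas are needed for Theorem \ref{thmB}.

\begin{lemma}\label{zerosieve}
Let $\gamma$ run over ordinates in $(0,T]$ lying in an interval of length $J\ge1$. Let $\lambda$ run over $\eta$-separated real numbers of size $O(\Lo)$, where $\eta\le1$. Then
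\[
\sum_\lambda\Big|\sum_\gamma b_\gamma e^{i\gamma\lambda}\Big|^2\ll\Lo^2\Big(J+\frac1\eta\Big)\sum_\gamma|b_\gamma|^2.
\]
Consequently $\sum_\gamma\big|\sum_{n\le R}a_nn^{\pm i\gamma}\big|^2\ll\Lo^2(J+R)\sum_n|a_n|^2$ for $R\le T$.
\end{lemma}

\begin{proof}
Let $t_0$ be a point of the interval and put $f(\xi)=\sum_\gamma b_\gamma e^{i(\gamma-t_0)\xi}$. The sum to be bounded is at most $\eta^{-1}\int|f|^2+2\int|ff'|$, with integrals over an interval of length $O(\Lo)$. On each unit interval, \eqref{gallagher} gives $\int|f|^2\ll\Lo\sum|b_\gamma|^2$ and $\int|f'|^2\ll\Lo J^2\sum|b_\gamma|^2$. This proves the first assertion, and the second follows by duality.
\end{proof}

The next lemma is a mean square form of the Landau--Gonek formula; compare \cite[Section 2]{Xu}.

\begin{lemma}\label{landau}
Assume the Riemann Hypothesis, and let $y$ satisfy \eqref{coeff}. Put
\[
g(r)=\sum_{T^{1/2}<\gamma\le T}\frac{Y(1-\rho)}{r^{\rho}},\qquad
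g_0(r)=\frac{T}{2\pi r}\Big(y(r)\log\frac T{2\pi e}-\sum_\ell\frac{\Lambda(\ell)y(\ell r)}{\ell}-(\Lambda*y)(r)\Big).
\]
For $1\le R\le T^3$ we have $\sum_{r\le R}r|g(r)-g_0(r)|^2\ll T^{1+\e}(R+H)$.
\end{lemma}

\begin{proof}
Lemma \ref{zerosieve} and the definition of $g_0$ give
\begin{equation}\label{basic}
\sum_{0<\gamma\le T}|Y(1-\rho)|^2\ll T^{1+\e},\qquad g_0(r)\ll\frac{T^{1+\e}}r\quad(r\le T^6).
\end{equation}
If $R>T$, we estimate $g$ and $g_0$ separately by Lemma \ref{zerosieve} and \eqref{basic}.

Let $R\le T$ and $\mathcal A(s)=\sum_{r\le R}a(r)r^{-s}$, where $\sum|a(r)|^2/r=1$. By duality it suffices to show that
\begin{equation}\label{dual}
\sum_{T^{1/2}<\gamma\le T}\mathcal A(\rho)Y(1-\rho)=\sum_ra(r)g_0(r)+O\big(T^\e(T^{1/2}+R+H)\big).
\end{equation}
By Cauchy's inequality and Lemma \ref{zerosieve}, we may include the zeros with $0<\gamma\le T^{1/2}$. The function $G(s)=\mathcal A(s)Y(1-s)$ is $\ll T^\e R^{1-\sigma}H^\sigma\ll T^\e(R+H)$ for $1-\kappa\le\sigma\le\kappa$. So we may change $T$ by $O(1)$ and apply \eqref{contour}.

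We evaluate the two vertical integrals by \eqref{chi} and \eqref{bilinear}. The diagonal terms on the right give the first two terms of $g_0$, and those on the left give the third. Since $|(\Lambda*a)(n)|^2\le(\Lambda*|a|^2)(n)\log n$, we have
\[
\sum_n\big(|a(n)|^2+|(\Lambda*a)(n)|^2\big)n^{1-2\kappa}\ll T^\e,
\]
and the same holds with $y$ in place of $a$. The error on the right is therefore $\ll T^\e(\sum h|y(h)|^2)^{1/2}\ll T^\e H$. The error on the left is $\ll T^\e(\sum r|a(r)|^2)^{1/2}\ll T^\e R$. This proves \eqref{dual}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

By Cauchy's integral formula it suffices to prove the bounds uniformly on the circle $|\alpha|=1/(10\Lo)$. We fix such an $\alpha$ and omit it from the notation. For $z=\xi+i/T$ with $\xi$ real, put
\[
\widehat\E(z):=\int_0^\infty e^{itz}\,d\E(t)=\sum_{\gamma>0}F(\rho)e^{(\rho-1/2)z}-\M_R(z)-\M_L(z),
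\]
where, by \eqref{main},
\[
\M_R(z)=\frac1{2\pi}\int_0^\infty\Big(C_1\log\frac t{2\pi}-C_2\Big)e^{itz}dt,\qquad
\M_L(z)=\frac{C_3}{-2\pi iz}+\frac{C_4\Gamma(1-\alpha)}{(-2\pi iz)^{1-\alpha}}.
\]

\begin{prop}\label{key}
For every $\Xi\ge1/T$,
\[
\int_{-\Xi}^{\Xi}|\widehat\E(z)|^2\,d\xi\ll P\big(\Xi(K^2T+H^2)+Q\big).
\]
\end{prop}

\begin{proof}
For $\Xi\ge\frac1{10}$, apply \eqref{gallagher} to $e^{-t/T}d\E(t)$ and use Lemma \ref{variation}. Now let $\Xi<\frac1{10}$ and $|\xi|\le\Xi$. We apply \eqref{contour} to $G(s)=F(s)e^{(s-1/2)z}$ and let $T'\to\infty$. Denoting the two vertical integrals by $\mathcal S_R$ and $\mathcal S_L$, we obtain
\begin{equation}\label{split}
\widehat\E(z)=(\mathcal S_R-\M_R)+(\mathcal S_L-\M_L)+O\big(\Lo^B(H+K)\big).
\end{equation}
Any pointwise error of this size is acceptable.

\smallskip
\emph{The right integral.} Put $b_1=s_{-\alpha}*x$ and $b_2=\Lambda*b_1$, so that $b_j(n)\ll n^{|\alpha|}\tau(n)^{A+1}\log2n$. We use \eqref{chi}, extend the integral to $t>0$, and expand:
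\[
\mathcal S_R=\frac{e^{(\kappa-1/2)z}}{2\pi}\sum_{h,n}\frac{y(h)}{h}\Big(\frac hn\Big)^{\kappa}\int_0^\infty\Big(b_1(n)\log\frac t{2\pi}-b_2(n)\Big)e^{it(z-\log(n/h))}dt+O(\Lo^BH).
\]
For $\Im w>0$ and $j=0,1$ we have $\int_0^\infty(\log t)^je^{itw}dt\ll(1+|\log|w||)/|w|$. Since $e^{(\kappa-1/2)z}=1+O(|z|)$, the terms $n=h$ give $\M_R+O(\Lo^B)$. The terms with $n\notin(h/2,2h)$ give $O(\Lo^BH)$. In the remaining terms we reduce $n/h$ to lowest terms. Thus
\[
\mathcal S_R-\M_R\ll\Lo^B\Big(H+\sum_\lambda\frac{a_\lambda}{|z-\lambda|}\Big),\qquad
\lambda=\log\frac nh,\quad a_\lambda=\frac{(\tau(h)\tau(n))^{A+1}}{h},
\]
where $h\le H$, $h/2<n<2h$, $n\ne h$ and $(n,h)=1$.

Let $0<R\le1$. Under the condition $0<|\lambda|\le R$, each $h$ is paired with $O(Rh)$ values of $n$, and each $n$ with $O(Rn)$ values of $h$. Using $ab\le a^2+b^2$ to separate the divisor functions, we find
\[
\sum_{|\lambda|\le R}a_\lambda\ll\Lo^BRH,\qquad\sum_{|\lambda|\le R}a_\lambda^2\ll\Lo^BR.
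\]
By the first bound and dyadic summation, the terms with $|\lambda|>2\Xi$ contribute $O(\Lo^BH)$. The $\lambda$ are separated by $\gg H^{-2}$, so $\sum_\lambda|z-\lambda|^{-1}\ll T+H^2\Lo$. By Cauchy's inequality,
\[
\int_{-\Xi}^{\Xi}\Big(\sum_{|\lambda|\le2\Xi}\frac{a_\lambda}{|z-\lambda|}\Big)^2d\xi
\ll(T+H^2\Lo)\sum_{|\lambda|\le2\Xi}a_\lambda^2\int_{-\Xi}^\Xi\frac{d\xi}{|z-\lambda|}\ll\Lo^B\,\Xi(T+H^2).
\]
Hence $\mathcal S_R-\M_R$ makes an acceptable contribution.

\smallskip
\emph{The left integral.} Put $w=1-s-\alpha$, and let
\[
\mathcal G(w)=\frac{\zeta'}{\zeta}(w+\alpha)\zeta(w)X(1-w-\alpha)Y(w+\alpha)
=-\sum_{h,k,n}\frac{x(k)y(h)}{k}\Big(\frac kh\Big)^\alpha c(n)\Big(\frac{nh}k\Big)^{-w}.
\]
By the functional equation,
\[
\mathcal S_L=\frac{e^{(1/2-\alpha)z}}{2\pi i}\int_{\kappa-\alpha-i\infty}^{\kappa-\alpha-i}\chi(1-w)\mathcal G(w)e^{-wz}\,dw.
\]
On this line $\mathcal G(w)\ll\Lo^BK$. Insert \eqref{chi}. By Stirling's formula, the term with $e^{-i\pi w/2}$ contributes $O(\Lo^BK)$. The other term may be extended to the whole line with the same error. Its integrand is $\Gamma(w)(-2\pi ie^z)^{-w}\mathcal G(w)$, where $\arg(-2\pi ie^z)=-\frac\pi2+\frac1T$.

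By Mellin's formula for the exponential, a term $r^{-w}$ of $\mathcal G$ therefore gives
\[
\exp(2\pi ie^zr)=e(r)e^{-\omega r},\qquad \omega=\omega(\xi):=2\pi i(1-e^z).
\]
Here $\omega=-2\pi iz(1+O(|z|))$ and $5/T\le\Re\omega\le7/T$. Applying Mellin's formula again, now to $e^{-\omega r}$, we get
\[
\mathcal S_L=-\frac{e^{(1/2-\alpha)z}}{2\pi i}\int_{(2)}\Gamma(w)D(w)\omega^{-w}\,dw+O(\Lo^BK).
\]
Move the line to $\Re w=\sigma_0$. By Lemma \ref{Dpoles} the poles contribute
\[
e^{(1/2-\alpha)z}\big(C_3\omega^{-1}+C_4\Gamma(1-\alpha)\omega^{\alpha-1}\big)=\M_L+O(\Lo^B).
\]
Thus $\mathcal S_L-\M_L\ll|\mathcal R(\omega)|+\Lo^BK$, where
\[
\mathcal R(\omega):=\frac1{2\pi i}\int_{(\sigma_0)}\Gamma(w)D(w)\omega^{-w}\,dw
\]
is holomorphic for $\Re\omega>0$.

Bound $|\mathcal R(\omega(\xi))|^2$ by its mean over the disc of radius $1/T$ about $\omega(\xi)$. The point $\omega(\xi)$ moves along a straight line with speed $\asymp1$, so
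\[
\int_{-\Xi}^\Xi|\mathcal R(\omega(\xi))|^2d\xi\ll T\iint_\Omega|\mathcal R(re^{i\theta})|^2\,r\,dr\,d\theta,
\]
where $\Omega$ is given by $4/T\le r\cos\theta\le8/T$ and $r\le20\,\Xi$. On $\Omega$ we have
\[
Tr\le\frac8{\cos\theta},\qquad r^{2\sigma_0-1}\gg1,\qquad \frac\pi2-|\theta|\ge\cos\theta\ge\frac1V,\quad\text{where } V:=5T\Xi.
\]
For each such $\theta$, the Mellin--Plancherel formula, Stirling's formula and Lemma \ref{Dmean} give
\begin{align*}
\int_0^\infty|\mathcal R(re^{i\theta})|^2r^{2\sigma_0-1}dr&=\frac1{2\pi}\int_{\mathbb R}|\Gamma(\sigma_0+iv)D(\sigma_0+iv)|^2e^{2\theta v}\,dv\\
&\ll\int_{\mathbb R}(1+|v|)^{2\sigma_0-1}e^{-2|v|/V}|D(\sigma_0+iv)|^2\,dv\ll P(K^2V+Q).
\end{align*}
The integral of $1/\cos\theta$ over these $\theta$ is $O(\Lo)$. Hence
\[
\int_{-\Xi}^\Xi|\mathcal R(\omega(\xi))|^2d\xi\ll P(K^2T\Xi+Q).
\]
In view of \eqref{split}, the proposition follows.
\end{proof}

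We now deduce the theorem. For $1\le u\le2T$,
\[
\int_{\mathbb R}\big(\E(t+u)-\E(t)\big)e^{itz}\,dt=\frac{1-e^{-iuz}}{iz}\,\widehat\E(z),
\]
and the first factor on the right is $\ll\min(u,|\xi|^{-1})$. Use Plancherel's theorem, and Proposition \ref{key} with $\Xi=2^j/u$ for $j\ge1$. This gives
\begin{equation}\label{fixedu}
\int_{-T}^{3T}|\E(t+u)-\E(t)|^2\,dt\ll Pu\,(K^2T+H^2+uQ).
\end{equation}

The supremum is inserted by the Rademacher--Menshov argument. Write $U=2^JU_0$ with $1\le U_0<2$, and put $U_j=2^jU_0$. For $u\le U$, the interval $(t,t+u]$ splits into at most $J+1$ intervals of the form $(t+nU_j,t+(n+1)U_j]$ and one interval of length less than $2$ starting at some $t+nU_0$. Hence
\[
\sup_{0\le u\le U}|\E(t+u)-\E(t)|^2\ll\Lo\sum_{j=0}^J\sum_{0\le n<U/U_j}|\E(t+(n+1)U_j)-\E(t+nU_j)|^2+\Lo\sum_{0\le n\le2^J}v(t+nU_0)^2.
\]
Integrate over $|t|\le T$, and use \eqref{fixedu} and Lemma \ref{variation}. We obtain
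\[
T\mathcal V\ll PU(K^2T+H^2+UQ).
\]
The two choices of $(P,Q)$ give (i) and (ii). \qed

\section{Proof of Theorem \ref{thmB}}\label{secB}

Let $\alpha=i\nu$ with $\Delta\le\nu\le2\Delta$, and suppose $\sum|x(k)|^2/k\le1$. Since $\Delta\le T$, a contribution $T^{1+\e}(H+K)$ to the mean square is acceptable. By \eqref{grh} for $\zeta$ and Lemma \ref{zerosieve}, the zeros with $\gamma\le T^{1/2}$ contribute $\ll T^\e(T^{1/2}+H+K)$ to $S(i\nu,T)$. So we may restrict to $T^{1/2}<\gamma\le T$, which we indicate by $\sum'$.

Put $M=(T\Delta)^{1/2}$ and $M^*=T^{1+\e}/M$, and let $W(r)=\frac1{2\pi i}\int_{(2)}r^{-u}e^{u^2}\frac{du}u$. The function $W$ decays faster than any power at infinity, and $1-W(r)\ll\min(1,r)$. Let $W_n=W(n/M)$ for $n\le MT^\e$, and $W_n=0$ otherwise. For $s=\frac12+it$ with $T^{1/2}\le t\le3T$,
\begin{equation}\label{afe}
\zeta(s)=\sum_n\frac{W_n}{n^s}-\frac1{2\pi i}\int_{-1/\Lo-i\Lo}^{-1/\Lo+i\Lo}\chi(s+u)\sum_{n\le M^*}n^{s+u-1}M^ue^{u^2}\frac{du}u+O(T^{-10}).
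\end{equation}
To see this, move $\frac1{2\pi i}\int_{(2)}\zeta(s+u)M^ue^{u^2}\frac{du}u$ to $\Re u=-1$ and apply the functional equation. The pole at $u=1-s$ is negligible. Then move the terms $n>M^*$ far to the left, and the others to $\Re u=-1/\Lo$.

\subsection{The dual sum}
Fix $u$ on the segment in \eqref{afe}. We must bound
\[
\sum_{n\le M^*}\sum_{k\le K}\frac{x(k)n^{i\nu+u}}{\sqrt{nk}}\,\mathcal B\Big(\nu,\log\frac nk\Big),\qquad
\mathcal B(\nu,\lambda):=\sideset{}{'}\sum_\gamma\chi(\rho+i\nu+u)Y(1-\rho)e^{i\gamma\lambda}.
\]
Collect the terms with the same reduced fraction $n/k$. The resulting coefficients have square sum at most
\[
\sum_{n\le M^*}\sum_k\frac1{nk}\Big(\sum_{d}\frac{|x(dk)|}d\Big)^2\ll\Lo^2\sum_{d,k}\frac{|x(dk)|^2}{dk}\ll T^\e.
\]
So the squared modulus of our sum is $\ll T^\e\sum_\lambda|\mathcal B(\nu,\lambda)|^2$, uniformly in $x$. Here $\lambda$ runs over the distinct values of $\log(n/k)$, which are $1/(M^*K)$-separated.

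Let $\phi\ge0$ be a smooth function supported in $[\frac12,3]$ with $\phi\ge1$ on $[1,2]$, and put $J=T^{1+\e}/\Delta$. We claim that
\begin{equation}\label{orth}
\int\phi(\nu/\Delta)\chi(\rho_1+i\nu+u)\overline{\chi(\rho_2+i\nu+u)}\,d\nu\ll T^{-10}\qquad\text{if }|\gamma_1-\gamma_2|\ge J.
\end{equation}
Put $t_j=\gamma_j+\nu+\Im u$, so that $\Delta\ll t_j\ll T$. By Stirling's formula the integrand is $a(\nu)e^{-if(\nu)}$, where $a^{(j)}\ll_j\Delta^{-j}$ and $f'(\nu)=\log(t_1/t_2)$. Thus $|f'|\gg|\gamma_1-\gamma_2|/T\ge T^\e/\Delta$ and $f^{(j+1)}\ll_j|f'|\Delta^{-j}$. Each integration by parts saves $T^\e$, and \eqref{orth} follows.

Divide the ordinates into intervals $I$ of length $J$, and write $\mathcal B=\sum_I\mathcal B_I$ accordingly. By \eqref{orth}, only equal or adjacent intervals contribute appreciably to $\int\phi(\nu/\Delta)|\mathcal B|^2d\nu$. Lemma \ref{zerosieve} and \eqref{basic} now give
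\begin{equation}\label{dualbound}
\frac1\Delta\int_\Delta^{2\Delta}\sum_\lambda|\mathcal B(\nu,\lambda)|^2d\nu
\ll1+\frac1\Delta\int_{\Delta/2}^{3\Delta}\sum_I\sum_\lambda|\mathcal B_I(\nu,\lambda)|^2d\nu
\ll T^\e\Big(\frac{T^2}\Delta+\frac{KT^2}M\Big).
\end{equation}
The integration over $u$ costs only a power of $\Lo$.

\subsection{The first sum}
In the notation of Lemma \ref{landau}, the first sum in \eqref{afe} contributes $\sum_kx(k)\sum_nW_nn^{-i\nu}g(nk)$. We compare it with
\[
\Sigma(\nu):=\sum_kx(k)\sum_{n\le T^5}n^{-i\nu}g_0(nk).
\]
Let $g_1=g-g_0$. By Cauchy's inequality, the squared modulus of the difference is at most
\[
\sum_{k\le K}k\,\Big|\sum_{n\le T^5}n^{-i\nu}\big(W_ng_1(nk)-(1-W_n)g_0(nk)\big)\Big|^2,
\]
which does not depend on $x$. We average over $\nu$ by \eqref{mv}. Since $M\ge\Delta$, the bound \eqref{basic} shows that the terms with $g_0$ give
\[
\ll T^{2+\e}\sum_{k\le K}\frac1k\sum_{n\le T^5}\Big(1+\frac n\Delta\Big)\frac{\min(1,n/M)^2}{n^2}\ll\frac{T^{2+\e}}{\Delta}.
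\]
In the terms with $g_1$ we put $r=nk$ and apply Lemma \ref{landau} on dyadic ranges. They give
\begin{equation}\label{firstbound}
\ll T^\e\sum_{r\le KMT^\e}\Big(\min\Big(1,\frac Kr\Big)+\frac1\Delta\Big)r|g_1(r)|^2\ll T^{1+\e}\Big(H+K+\frac{KM}\Delta\Big).
\end{equation}
With $M=(T\Delta)^{1/2}$, both \eqref{dualbound} and \eqref{firstbound} are acceptable.

\subsection{The main term}
The first two terms of $g_0$ contribute exactly $\frac T{2\pi}(C_1\log\frac T{2\pi e}-C_2)$ to $\Sigma(\nu)$. The third contributes
\[
-\frac T{2\pi}\sum_d\sum_{(h,k)=1}\frac{y(dh)x(dk)}{dh}\Big(\frac kh\Big)^{i\nu}\sum_{\substack{\ell\le T^5k/h\\k\mid\ell}}\frac{\Lambda(\ell)}{\ell^{1+i\nu}}.
\]
Note that $T^5k/h\ge T^4$. If $k>1$, the inner sum is $\Psi(1+i\nu;k,0)+O(T^{-3})$. If $k=1$, it is $\Psi(1+i\nu;1,0)+O(T^\e/\Delta)$, by partial summation from $\sum_{\ell\le r}\Lambda(\ell)=r+O(r^{1/2}\log^2r)$. By \eqref{C3}, the third term therefore contributes $\frac T{2\pi}C_3+O(T^{1+\e}/\Delta)$.

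The term of \eqref{main} containing $C_4$ is also $O(T^{1+\e}/\Delta)$. Hence
\[
\Sigma(\nu)=\M(i\nu,T)+O(T^{1+\e}/\Delta)
\]
uniformly in $x$, and the proof is complete. \qed

\begin{remark}
The exponent $1$ cannot be exceeded. Let $H=K=N=T^\vartheta$ with fixed $\vartheta>1$, and let $\phi_0\ne0$ be smooth, real and supported in $[\frac12,1]$. For $|t_0|\le2T$ take $x(n)=\overline{y(n)}=\phi_0(n/N)n^{it_0}$. Poisson summation gives, for $0<\gamma\le T$,
\[
X(\rho)Y(1-\rho)=N\Big|\int\phi_0(r)r^{-1/2+i(t_0-\gamma)}\,dr\Big|^2+O(T^{-10}).
\]
So the mean of $S(i\nu,T)$ over $t_0$ is $c_0NT^{-1}\sum_{0<\gamma\le T}\zeta(\rho+i\nu)+O(1)$ for some $c_0>0$. If $T^\delta\le\Delta\le T$, Theorem \ref{thmB} shows that the last sum is $\sim\frac T{2\pi}\log T$ for almost all $\nu\in[\Delta,2\Delta]$. Hence, for some $t_0$, the mean square of $S(i\nu,T)$ is $\gg N^2$, whereas $\M(i\nu,T)\ll T^{1+\e}$.
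\end{remark}

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
Section \ref{secA} proves the bounds on the circle $|\alpha|=1/(10\Lo)$. Cauchy's formula transfers them to $\E_m$, at the cost of a factor $O(\Lo^{2m})$ in the mean square. In the stated ranges, the bound (i) is $\ll U^2T^{-\delta+\e}$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For $X=Y=1$, the derivative $\M_m'(t)$ is a polynomial in $\log t$ with leading term $\frac{(-1)^{m+1}}{2\pi(m+1)}(\log t)^{m+1}$. The upper bound is part (ii) of Theorem \ref{thmA} for $\E_m$. The asymptotic formula follows from it by Chebyshev's inequality.

For the lower bound, put $f(t)=\E_1(t+U)-\E_1(t)$. We test $f$ against the frequencies
\[
\lambda=\log(h/p),\qquad p\text{ prime},\quad T^{1/15}\le p\le T^{1/10},\quad p<h\le p+\frac p{2U}.
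\]
They are separated by $\gg T^{-1/5}$ and satisfy $1/(2p)\le\lambda\le1/(2U)$.

For the auxiliary choice $X(s)=p^{-s}$, $Y(s)=h^{-s}$ we have $C_1=C_2=0$. The derivative of $\M(\alpha,T)$ at $\alpha=0$ is then
\[
\frac{T\log p}{2\pi h(p-1)}\Big(\log h+\frac12\log p-\log T+O(1)\Big).
\]
By Corollary \ref{cor1} the corresponding error is $O(T^{1/2+\e}p)$. Since $X(\rho)Y(1-\rho)=(hp)^{-1/2}e^{i\gamma\lambda}$ for this choice,
\[
\Big|\sum_{0<\gamma\le T}\zeta'(\rho)e^{i\gamma\lambda}\Big|\gg\frac{T\Lo^2}p.
\]
Return to $X=Y=1$. Interchange the order of integration, using $\zeta'(\rho)\ll T^\e$ within distance $U$ of the endpoints. This gives
\[
\int_0^Tf(t)e^{it\lambda}dt=\frac{1-e^{-iU\lambda}}{i\lambda}\Big(\sum_{0<\gamma\le T}\zeta'(\rho)e^{i\gamma\lambda}-\int_0^T\M_1'(t)e^{it\lambda}dt\Big)+O(U^2T^\e).
\]
The first factor has modulus $\asymp U$, and the last integral is $O(\Lo^2p)$. So the left side has modulus $\gg UT\Lo^2/p$. By the dual of the first inequality in \eqref{mv},
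\[
T\int_0^T|f(t)|^2dt\gg\sum_{T^{1/15}\le p\le T^{1/10}}\frac pU\Big(\frac{UT\Lo^2}{p}\Big)^2\gg UT^2\Lo^4.\qedhere
\]
\end{proof}

\end{document}
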